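\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Embeddings of uniform Roe algebras]{Embeddings of uniform Roe algebras: expander minors and superrigidity of random expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, for arbitrary uniformly locally finite metric spaces $X$ and $Y$, when the uniform Roe algebra of $X$ has a rank preserving embedding into a matrix algebra over that of $Y$. This happens exactly when $X$ is a coarse minor of $Y$ whose branch sets are expanders. We then prove a superrigidity theorem for arbitrary embeddings of the algebras of random expanders: almost surely, every injective $*$-endomorphism is an inner automorphism, and embeddability between the algebras of subsequences is decided by counting vertices.
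\end{abstract}

\maketitle

\section{Introduction}

This paper is about the geometry behind an inclusion of uniform Roe algebras. A metric space is \emph{uniformly locally finite} (u.l.f.) if, for every $r$, its balls of radius $r$ have bounded cardinality. A map between metric spaces is \emph{coarse} if for every $s$ there is $r$ such that points at distance at most $s$ go to points at distance at most $r$. An operator $a$ on $\ell_2(X)$ has \emph{propagation} at most $r$ if $\langle a\delta_x,\delta_z\rangle=0$ whenever $d(x,z)>r$. The bounded operators of finite propagation generate the \emph{uniform Roe algebra} $\cstu(X)$.

Isomorphisms between these algebras are now well understood. They induce coarse equivalences, by \v{S}pakula and Willett \cite{SW} under property A and by \cite{BBFKVW} in general. Baudier, Braga, Farah, Vignati and Willett \cite{BBFVW} obtained a bijective coarse equivalence for expanders, and Vignati \cite{V} did so for all u.l.f.\ metric spaces; see also \cite{K,Z1}.

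Much less is known about \emph{embeddings}, by which we mean injective $*$-homomorphisms, not necessarily unital or strongly continuous. An injective coarse map $f\colon X\to Y$ gives an embedding, namely conjugation by the isometry $\delta_x\mapsto\delta_{f(x)}$.

\begin{problem}\label{Prob}
What relation between $X$ and $Y$ does an embedding $\cstu(X)\to\cstu(Y)$ express?
\end{problem}

Braga, Farah and Vignati \cite{BFV} began the study of this problem, and its version for hereditary subalgebras is the subject of \cite{Z2}. The coarse maps in \cite{BFV} are obtained when the embedding preserves compact operators and the sparse subspaces of $Y$ carry no noncompact ghost projections. The second hypothesis rules out expanders in $Y$. The difficulty is that an embedding can send a point of $X$ to the constant function on a whole expander. Our first result says that, for embeddings which preserve rank, this is the only new geometry that can occur.

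Call a nonempty finite set $S\subseteq Y$ an \emph{$(r,h)$-expander} if, for every $B\subseteq S$ with $|B|\le|S|/2$, at least $h|B|$ pairs in $B\times(S\setminus B)$ are at distance at most $r$. Singletons qualify. A family of sets has \emph{multiplicity} at most $k$ if no point belongs to more than $k$ of its members.

\begin{definition}\label{DefMinor}
We say that $X$ is an \emph{expander minor} of $Y$ if there are subsets $(Y_x)_{x\in X}$ of $Y$, called \emph{branch sets}, such that:
\begin{enumerate}
\item\label{M1} the family $(Y_x)_x$ has finite multiplicity;
\item\label{M2} for some $r,h>0$, every $Y_x$ is an $(r,h)$-expander;
\item\label{M3} for every $s$ there are $r',c>0$ such that $d(x,x')\le s$ implies
\[|\{y\in Y_x\mid d(y,Y_{x'})\le r'\}|\ge c|Y_x|.\]
\end{enumerate}
\end{definition}

An embedding is \emph{rank preserving} if it takes rank one projections to rank one projections. Isomorphisms, embeddings onto hereditary subalgebras, and embeddings induced by injective coarse maps all have this property.

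\begin{theorem}\label{ThmMinor}
Let $X$ and $Y$ be u.l.f.\ metric spaces. The following are equivalent.
\begin{enumerate}
\item For some $k$ there is a rank preserving embedding of $\cstu(X)$ into $M_k(\cstu(Y))$.
\item $X$ is an expander minor of $Y$.
\end{enumerate}
\end{theorem}

If the $(r,h)$-expanders in $Y$ have bounded size for all $r$ and $h$, the second condition just says that there is a uniformly finite-to-one coarse map $X\to Y$.

\subsection{Superrigidity of random expanders}

Our second result has no hypothesis on the embedding. Fix an integer $g\ge2$ and integers $N_1<N_2<\cdots$ with $\sum_n1/N_n<\infty$. Let $X_n$ be the Schreier graph of $g$ uniformly random permutations of $N_n$ points, all chosen independently. This is the usual permutation model of a random $2g$-regular graph. Let $X=\bigsqcup_nX_n$ be the coarse disjoint union, and put $X_A=\bigsqcup_{n\in A}X_n$ for $A\subseteq\N$.

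\begin{theorem}\label{ThmRandom}
Almost surely, the following hold for all infinite $A,B\subseteq\N$.
\begin{enumerate}
\item\label{R1} Every embedding $\Phi\colon\cstu(X_A)\to\cstu(X_B)$ has the form
\[\Phi(a)=VaV^*+\Psi(a),\]
where $V\in\cstu(X)$ is an isometry from $\ell_2(X_A)$ into $\ell_2(X_B)$, and $\Psi$ is a $*$-homomorphism orthogonal to $VV^*$ which vanishes on the compact operators.
\item\label{R2} $\cstu(X_A)$ embeds into $\cstu(X_B)$ if and only if $A\setminus B$ is finite and
\[\sum_{n\in A\setminus B}|X_n|\le\sum_{n\in B\setminus A}|X_n|.\]
\item\label{R3} Every injective $*$-endomorphism of $\cstu(X_A)$ is an inner automorphism.
\end{enumerate}
\end{theorem}

Letting $A$ run through an almost disjoint family gives the following.

\begin{corollary}
There are continuum many expanders whose uniform Roe algebras do not embed into one another, have no outer automorphisms, and are not isomorphic to any of their proper $\mathrm C^*$-subalgebras.
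\end{corollary}

Phenomena of this kind are known for $\mathrm{II}_1$ factors \cite{PV}. On the metric side, the closest results concern coarse embeddings of random regular graphs \cite{MN,ADTT}. They do not apply here, since an embedding of algebras does not come with a map of spaces.

We do not solve Problem \ref{Prob} completely. For general spaces and embeddings of higher rank we obtain only a necessary condition (Corollary \ref{CorMeasures}).

\subsection*{Outline of the paper}

In \S\ref{SecSupport} we show that any embedding sends the points of $X$ to projections which are almost supported on a family of finite multiplicity. This rests on the equi-approximability method of Braga and Farah \cite{BF} (see also \cite{BFV}) and on averaging over signs; random diagonal unitaries are also used in \cite{Z1}.

In \S\ref{SecMinor} we prove Theorem \ref{ThmMinor}. The connection between rank one projections and measured expansion is due to Li, \v{S}pakula and Zhang \cite{LSZ}, and the device of removing a maximal nonexpanding set is taken from \cite{KLVZ}.

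The combinatorial core is \S\ref{SecRandom}. There we show that a subset of $X_n\times X_m$ with boundedly many points over each vertex of $X_m$ can be cut into small pieces, except near the diagonal. In \S\ref{SecRigid} we play this against the spectral gap of $X_n$ to prove Theorem \ref{ThmRandom}.

\subsection*{Conventions}

The Schreier graph of permutations $\sigma_1,\dots,\sigma_g$ has, for each $i$ and each vertex $y$, an edge named $(i,y)$ with tail $y$ and head $\sigma_i(y)$. Orientation is ignored in paths, and loops and double edges count as cycles. Connected graphs carry the path metric. Almost surely only finitely many $X_n$ are disconnected, and we give these arbitrary metrics. In a coarse disjoint union, the distance from $X_n$ to its complement tends to infinity.

We write $B_r(C)$ for the closed $r$-neighborhood of $C$, and $\beta_r$ for the largest size of an $r$-ball in the space at hand. We identify $M_k(\cstu(Y))$ with $\cstu(Y\times\{1,\dots,k\})$.

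\section{Supports of embedded projections}\label{SecSupport}

Fix u.l.f.\ spaces $X,Y$ and an embedding $\Phi\colon\cstu(X)\to\cstu(Y)$. Let $e_{xz}$ be the matrix units of $\cstu(X)$ and put $p_x=\Phi(e_{xx})$. Fix $x_0\in X$. A unit vector $\xi$ in the range of $p_{x_0}$ gives orthonormal vectors $\xi_x=\Phi(e_{xx_0})\xi$, probability measures $\mu_x=|\xi_x|^2$ on $Y$, and an isometry $V\colon\delta_x\mapsto\xi_x$. The series $ae_{xx_0}=\sum_z\langle a\delta_x,\delta_z\rangle e_{zx_0}$ converges in norm, so
\begin{equation}\label{EqInt}
\Phi(a)V=Va\quad\text{for all }a\in\cstu(X).
\end{equation}

An operator is \emph{$(\eps,r)$-approximable} if it is at distance at most $\eps$ from an operator of propagation at most $r$. The $(\eps,r)$-approximable contractions form a convex set, which is closed in the weak operator topology because balls are compact in that topology.

A \emph{partial translation} is a partial bijection of $X$ with bounded displacement, regarded as a partial isometry in $\cstu(X)$. For each $s$, finitely many of them suffice to move any point to any other point at distance at most $s$.

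\begin{lemma}\label{LemEqui}
For every $\eps>0$ there is $r$ such that $\Phi(\chi_F)$ is $(\eps,r)$-approximable for all finite $F\subseteq X$.
\end{lemma}

\begin{proof}
Suppose not. Since a finite set has finitely many subsets, we can recursively choose disjoint finite sets $F_j$ such that $q_j=\Phi(\chi_{F_j})$ is not $(\eps/2,j)$-approximable. For $J\subseteq\N$, let $q_J$ be the strong sum of the $q_j$ with $j\in J$, and let
\[q'_J=\Phi(\chi_{\bigcup_{j\in J}F_j})-q_J.\]
The projections $q'_J$ are finitely additive in $J$ and vanish for finite $J$. Hence almost disjoint sets give orthogonal projections. There is an uncountable almost disjoint family and $\ell_2(Y)$ is separable, so $q'_I=0$ for some infinite $I$. Thus $q_J\in\cstu(Y)$ for all $J\subseteq I$.

The Cantor space of subsets of $I$ is covered by the closed sets
\[\{J\mid q_J\text{ is }(\eps/4,r)\text{-approximable}\},\qquad r\in\N.\]
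One of them has interior. For that $r$ and all large $j\in I$, the projection $q_j$ is a difference of two $(\eps/4,r)$-approximable operators. This is a contradiction.
\end{proof}

\begin{proposition}\label{PropOverlap}
For every $\eps>0$ there is a family $(Z_x)_{x\in X}$ of subsets of $Y$, of finite multiplicity, such that $\|\chi_{Y\setminus Z_x}p_x\|\le\eps$ for all $x$.
\end{proposition}

\begin{proof}
Assume $\eps\le1$. By Lemma \ref{LemEqui} there is $r$ such that, for each finitely supported $u\colon X\to\{0,\pm1\}$, some $T_u$ of propagation at most $r$ satisfies $\|T_u-\Phi(u)\|\le\eps/2$.

Fix a finite $F\subseteq X$, let $u$ be uniformly distributed in $\{\pm1\}^F$, and put $S_x=\E[u(x)T_u]$ for $x\in F$. Since $\E[u(x)\Phi(u)]=p_x$, we have $\|S_x-p_x\|\le\eps/2$. Bessel's inequality gives
\[\sum_{x\in F}\|S_x^*\delta_y\|^2\le\E\|T_u^*\delta_y\|^2\le4\quad\text{for all }y\in Y.\]
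Let $\delta=\eps/(2\sqrt{\beta_r})$ and $Z_x=\{y\mid\|S_x^*\delta_y\|>\delta\}$. These sets have multiplicity at most $4/\delta^2$. If $y\notin Z_x$ and $\zeta\in\ell_2(Y)$, then $|(S_x\zeta)(y)|\le\delta\|\chi_{B_r(y)}\zeta\|$. Summing squares gives $\|\chi_{Y\setminus Z_x}S_x\|\le\eps/2$, so the required estimate holds for $x\in F$.

Finally, let $F$ increase to $X$ and pass to a subsequence along which every $\chi_{Z_x}$ converges pointwise. Both bounds survive in the limit.
\end{proof}

\begin{corollary}\label{CorMeasures}
If $\cstu(X)$ embeds into $\cstu(Y)$, then there are probability measures $(\mu_x)_{x\in X}$ on $Y$ such that, for every $\eps>0$:
\begin{enumerate}
\item $\mu_x(Z_x)\ge1-\eps$ for some family $(Z_x)_x$ of finite multiplicity;
\item for every $s$ there is $r$ such that $\mu_{x'}(C)^{1/2}\le\mu_x(B_r(C))^{1/2}+\eps$ whenever $d(x,x')\le s$ and $C\subseteq Y$.
\end{enumerate}
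\end{corollary}

\begin{proof}
The first item follows from Proposition \ref{PropOverlap}. For the second, $\xi_{x'}=\Phi(v)\xi_x$ for one of finitely many partial translations $v$. Choose $r$ so that each of these $\Phi(v)$ is $(\eps,r)$-approximable.
\end{proof}

We will twice need to replace a weight by counting measure. The next lemma does this; compare \cite{E} for a result in the same spirit.

\begin{lemma}\label{LemBands}
For all $D,\eta>0$ there is $M$ with the following property. Let $G$ be a countable graph of degree at most $D$ with a positive summable weight $w$ on its vertices. After deleting vertices of total weight at most $\eta w(G)$, the rest can be partitioned into finite sets, called \emph{bands}, so that no edge joins different bands and $w$ varies by a factor of at most $M$ on each band.
\end{lemma}

\begin{proof}
Choose $t,\ell>0$ with $D2^{-t}\le\eta/2$ and $t/\ell\le\eta/2$. For $\theta\in[0,\ell)$, give a vertex $v$ the index $\lfloor(\log_2w(v)-\theta)/\ell\rfloor$. Delete each vertex which has a neighbor of larger index, and group the others by index. This gives bands with $M=2^\ell$.

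The vertices with a neighbor at least $2^t$ times heavier have total weight at most $D2^{-t}w(G)$. For any other deleted vertex $v$, the interval $[\log_2w(v),\log_2w(v)+t]$ meets $\theta+\ell\mathbb Z$. For fixed $v$ and uniformly random $\theta$ this has probability $t/\ell$, so some $\theta$ works.
\end{proof}

\section{Embeddings versus expander minors}\label{SecMinor}

Here we prove Theorem \ref{ThmMinor}. The forward implication is stated in the sharper form that we need later.

\begin{proposition}\label{PropBranch}
Suppose that the projections $p_x$ have rank one. Then there are branch sets $(Y_x)_{x\in X}$ as in Definition \ref{DefMinor} and a constant $M$ such that, for every $x$, we have $\mu_x(Y_x)\ge0.89$ and $\mu_x$ varies by a factor of at most $M$ on $Y_x$.
\end{proposition}

\begin{proof}
We have $\|\chi_Cp_x\chi_{C'}\|^2=\mu_x(C)\mu_x(C')$. So Lemma \ref{LemEqui} gives $r$ such that, for all $x$,
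\begin{equation}\label{EqTwo}
d(C,C')>r\quad\text{implies}\quad\mu_x(C)\mu_x(C')\le10^{-4}.
\end{equation}
The same holds whenever all distances between $C$ and $C'$ exceed $r$. Join points of $Y$ at distance at most $r$. By Proposition \ref{PropOverlap}, pick $(Z_x)_x$ of finite multiplicity with $\mu_x(Z_x)\ge0.99$.

Fix $x$ and write $\mu=\mu_x$. Apply Lemma \ref{LemBands} with $\eta=0.01$ to the part of $Z_x$ where $\mu$ is positive. The bands have total mass at least $0.98$, and $M$ does not depend on $x$. If every band had mass at most $0.9$, they could be divided into two groups of mass at least $0.04$ each, contradicting \eqref{EqTwo}. So some band $E$ has $\mu(E)>0.9$.

Let $\partial$ denote the outer vertex boundary in $E$. Choose a possibly empty set $A\subseteq E$, maximal under inclusion, with
\[\mu(A)\le1/4\quad\text{and}\quad\mu(\partial A)\le\mu(A)/10.\]
The set $E\setminus(A\cup\partial A)$ has mass more than $1/2$, so $\mu(A)\le2\cdot10^{-4}$ by \eqref{EqTwo}. Put $Y_x=E\setminus A$. Then $\mu(Y_x)\ge0.89$, and condition \eqref{M1} of Definition \ref{DefMinor} holds.

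We claim that
\begin{equation}\label{EqExp}
\mu(\partial B\cap Y_x)\ge\mu(B)/10\quad\text{if }B\subseteq Y_x\text{ and }\mu(B)\le\mu(Y_x)/2.
\end{equation}
If $\mu(B)\le1/5$, this follows from the maximality of $A$ and the inclusion $\partial(A\cup B)\subseteq\partial A\cup(\partial B\cap Y_x)$. If $\mu(B)>1/5$, then $Y_x\setminus(B\cup\partial B)$ has mass at most $5\cdot10^{-4}$, while $Y_x\setminus B$ has mass at least $0.44$. This proves \eqref{EqExp}. Applying it to the lighter side of a partition of $Y_x$ shows that $Y_x$ is an $(r,1/(10M))$-expander.

It remains to check \eqref{M3}. If $d(x,x')\le s$, then $\xi_{x'}=\Phi(v)\xi_x$ for one of finitely many partial translations $v$. Choose $r'$ so that each of these $\Phi(v)$ is $(1/12,r')$-approximable. Since $\sqrt{0.11}<1/3$,
\[|\langle\Phi(v)\chi_{Y_x}\xi_x,\chi_{Y_{x'}}\xi_{x'}\rangle|\ge1/3.\]
Let $C=Y_x\cap B_{r'}(Y_{x'})$. The part of $\xi_x$ on $Y_x\setminus C$ contributes at most $1/12$ to this inner product. Hence $\mu_x(C)\ge1/16$, and $|C|\ge|Y_x|/(16M)$.
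\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMinor}]
(1)$\Rightarrow$(2): Proposition \ref{PropBranch} gives branch sets in $Y\times\{1,\dots,k\}$. The projection to $Y$ is $k$-to-one and does not increase distances, so their images are branch sets in $Y$, with different constants.

(2)$\Rightarrow$(1): If the branch sets have multiplicity at most $k$, lift them to disjoint subsets of $Y\times\{1,\dots,k\}$. So we may assume that they are disjoint. Define an isometry by $V\delta_x=|Y_x|^{-1/2}\chi_{Y_x}$. We show that $V\cstu(X)V^*\subseteq\cstu(Y)$.

Join two points of the same branch set if their distance is at most $r$. The Laplacian of this graph is bounded and has finite propagation. By Cheeger's inequality $0$ is isolated in its spectrum, and its kernel in $\ell_2(\bigcup_xY_x)$ is the range of $V$. Therefore $VV^*\in\cstu(Y)$. Multiplying by functions which are constant on branch sets gives $V\ell_\infty(X)V^*\subseteq\cstu(Y)$.

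Let $v$ be a partial translation of $X$, and take $r',c$ from \eqref{M3} for its displacement. For $x$ in the domain of $v$, the pairs in $Y_x\times Y_{v(x)}$ at distance at most $r'$ form a bipartite graph. It has degree at most $\beta_{r'}$ and at least $c\max\{|Y_x|,|Y_{v(x)}|\}$ edges. By K\"onig's edge coloring theorem, some matching contains a proportion at least $1/\beta_{r'}$ of these edges. The union of the matchings is a partial translation $w$ of $Y$, and $V^*wV=v\varphi$ for a function $\varphi\colon X\to[c/\beta_{r'},1]$. Thus
\[VvV^*=(VV^*)\,w\,(V\varphi^{-1}V^*)\in\cstu(Y).\]
Partial translations and $\ell_\infty(X)$ generate $\cstu(X)$, so the proof is complete.
\end{proof}

\begin{example}
Let $\Lambda$ be a finitely generated group, let $H$ be a normal subgroup with property (T), and let $(\Lambda_n)_n$ be normal subgroups of finite index. Then $\bigsqcup_n\Lambda/H\Lambda_n$ is an expander minor of $\bigsqcup_n\Lambda/\Lambda_n$, with the $H$-orbits as branch sets. So embeddings can arise from quotients as well as from subspaces.
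\end{example}

\section{Random Schreier graphs}\label{SecRandom}

From now on $X=\bigsqcup_nX_n$ is the random space of Theorem \ref{ThmRandom}. This section contains no operator algebras.

\subsection{Standard properties}

Let $P_n$ be the Markov operator of the lazy random walk on $X_n$.

\begin{lemma}\label{LemStd}
Almost surely, the following hold.
\begin{enumerate}
\item[(P1)] There is $\lambda\in(0,1)$ such that, for large $n$, $P_n$ has norm at most $\lambda$ on the functions of mean zero.
\item[(P2)] For each $\eta>0$ there is $\alpha>0$ such that, for large $n$, every set of $j\le\alpha N_n$ vertices of $X_n$ spans at most $(1+\eta)j$ edges.
\item[(P3)] For each $\ell$, only $o(N_n)$ vertices of $X_n$ lie on cycles of length at most $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, failure probabilities $O(1/N_n)$ suffice. Friedman \cite[Theorem 1.1]{F} shows that, for each $\eps>0$, the nontrivial adjacency eigenvalues have modulus at most $2\sqrt{2g-1}+\eps$ with probability $1-O(1/N_n)$. This gives (P1).

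With $N=N_n$, the expected number of $j$-sets spanning at least $t$ edges is at most
\[\binom Nj2^{gj}(j/N)^t\le(2^ge)^j(j/N)^{t-j}.\]
Taking $t=j\le\ell$ and using Markov's inequality gives (P3). For (P2), take $t=j+\lfloor\eta j\rfloor+1$ and choose $\alpha$ with $2^ge\alpha^\eta\le1/2$. The sum over $j\le\alpha N$ is then at most $(\alpha N)^{-1}\sum_jj2^{-j}$.
\end{proof}

For large $n$, (P1) implies that $X_n$ is connected and that
\begin{equation}\label{EqWalk}
P_n^t(x,z)\le\lambda^t+\frac1{N_n}\quad\text{and}\quad\langle P_n^t\varphi,\varphi\rangle\le\frac{1+\lambda^t}2\|\varphi\|^2
\end{equation}
whenever $\varphi$ is supported on at most half of $X_n$. By (P2), for any fixed radius and all large $n$, each ball of that radius in $X_n$ contains at most one cycle.

The \emph{cycle rank} of a finite graph is the number of edges outside a spanning forest.

\begin{lemma}\label{LemCut}
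Let $\ell\in\N$. In a graph with $v$ vertices and cycle rank $c$, one can delete at most $c+v/\ell$ vertices so that all remaining components have at most $\ell$ vertices.
\end{lemma}

\begin{proof}
Delete at most $c$ vertices to obtain a forest, and root its components. Choose a minimal descendant subtree with more than $\ell$ vertices, delete its root, and set the rest of it aside. Repeat as long as possible.
\end{proof}

\subsection{Subsets of a product}

We first exclude configurations in which many edges of $X_m$ can be predicted from the others.

\begin{definition}
Let $k,\rho\in\N$, let $c>0$ be rational, and put $K=\lceil4k/c\rceil$. An \emph{$(n,m)$-coincidence with parameters $(k,\rho,c)$} consists of a set $D$ of $\lceil cN_m\rceil$ edges of $X_m$ and a set $W\subseteq X_n\times X_m$ with the following properties. Here $d^\circ$ is the path distance after the edges in $D$ have been removed.
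\begin{enumerate}
\item[(C1)] $W$ has at most $k$ points over each $y\in X_m$, and at most $N_m/\sqrt{N_n}$ points over each $x\in X_n$.
\item[(C2)] Join $(x,y)$ to $(x',y')$ if $d^\circ(x,x')\le\rho$ and $d^\circ(y,y')\le1$. Then each component of $W$ has at least $K$ points.
\item[(C3)] For each edge in $D$, with tail $y$ and head $y'$, there are $(x,y),(x',y')\in W$ with $d^\circ(x,x')\le\rho$.
\end{enumerate}
\end{definition}

The case $m=n$ is allowed.

\begin{lemma}\label{LemCoin}
Almost surely, for each choice of parameters, only finitely many $n$ admit an $(n,m)$-coincidence for some $m$.
\end{lemma}

\begin{proof}
Fix the parameters, $n$ and $m$. Write $N=N_m$ and $t=\lceil cN\rceil$. We may assume that $t\le gN$ and, by (C1), that $N\ge\sqrt{N_n}$.

There are at most $2^{gN}$ choices for the names of the edges in $D$. Fix one, and condition on the heads of all other edges of $X_n$ and $X_m$. This determines $d^\circ$, and hence the graph on $X_n\times X_m$ used in (C2). Its degree is at most $\Delta=(2g+1)^{\rho+1}$.

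A set $W$ satisfying (C1) and (C2) has at most $kN$ points and at most $cN/4$ components. It is determined by one root in each component, together with a record of which neighbors belong to $W$ at each step of a breadth-first search. So the number of such sets is at most
\[2^{\Delta kN}\sum_{j\le cN/4}\frac{(NN_n)^j}{j!}\le2^{\Delta kN}e^NN_n^{cN/4}.\]

Fix $W$. Condition (C3) confines the head of each edge in $D$ to a known set of size at most $k\Delta N/\sqrt{N_n}$. If $t_i$ of these edges belong to the $i$th permutation, there are $\prod_it_i!\ge(t/ge)^t$ equally likely ways to complete the graph. Thus (C3) has conditional probability at most $(k\Delta ge/(c\sqrt{N_n}))^t$.

Altogether, a coincidence has probability at most $(CN_n^{-c/4})^N$, where $C$ depends only on $g$ and the parameters. For large $n$ this is at most $2^{-N_m}$. The sum over the relevant $m$ is at most $2^{1-\sqrt{N_n}}$, which is summable in $n$. There are countably many parameters, so the Borel--Cantelli lemma finishes the proof.
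\end{proof}

Fix from now on an outcome satisfying Lemmas \ref{LemStd} and \ref{LemCoin}; the rest of the paper is deterministic. Give $X_n\times X_m$ the product graph structure, in which an edge moves one coordinate along an edge. Call a subset of $X_n\times X$ \emph{thin} if its projection to $X_n$ has at most $N_n/2$ points. Let
\[\Delta_R=\{(x,y)\in X_n\times X_n\mid d(x,y)\le R\}.\]

\begin{theorem}\label{ThmCut}
For all $k\in\N$ and $\eta>0$ there are $R$ and $n_0$ with the following property. Let $n\ge n_0$, let $m$ be arbitrary, and let $Z\subseteq X_n\times X_m$ have at most $k$ points over each $y\in X_m$. Then one can delete at most $\eta|Z|$ points of $Z$ so that every remaining component is thin or is contained in $\Delta_R$.
\end{theorem}

\begin{proof}
Sets of bounded size are thin for large $n$, so we may assume that $m$ is large. Write $N=N_m$, and take $\alpha$ from (P2) for $\eta/3k$.

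Suppose first that $|Z|\le\alpha N$, and let $\ell_0=\lceil3k/\eta\rceil$. A component of the projection of $Z$ to $X_m$ with $v>\ell_0$ vertices has cycle rank at most $\eta v/3k+1$. By Lemma \ref{LemCut}, deleting at most $\eta v/k$ vertices cuts it into pieces of size at most $\ell_0$. Delete the points of $Z$ over those vertices. All remaining components have at most $k\ell_0$ points, so they are thin.

Now suppose that $|Z|>\alpha N$. Fix an integer $\ell\ge7k^3/(\eta\alpha)$. We may delete up to $7k^3N/\ell$ points. For $\rho\in\N$ define
\begin{gather*}
b=2\ell(2\rho+1)gk,\qquad s=\ell b,\qquad q=2b(2\rho+1)(2g+1)^{4s+1},\\
c=\frac1{2\ell(q+1)},\qquad K=\lceil4k/c\rceil,\qquad\rho^+=2\rho(4s+K+2).
\end{gather*}
Let $\rho_0=1$, $\rho_{j+1}=\rho_j^+$, and $R=\rho_\ell+\ell$.

\smallskip\noindent\emph{Step 1: four deletions.}
Let $F$ be the set of $x\in X_n$ over which $Z$ has more than $N/\sqrt{N_n}$ points. Then $|F|\le k\sqrt{N_n}$. For some $1\le j\le\ell$, at most $kN/\ell$ points of $Z$ have $d(x,F)=j$. Delete them. The points with $d(x,F)<j$ form a union of components which is thin for large $n$. Set them aside.

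Over each $y$ there are at most $k^2$ distances $d(x,x')$ between points of $Z$. So for some $\rho\in\{\rho_0,\dots,\rho_{\ell-1}\}$, at most $k^2N/\ell$ vertices $y$ have such a distance in $(\rho,\rho^+]$. Fix this $\rho$, with its constants $b,s,q,c,K$, and delete the points over these vertices.

Next delete the points over vertices of $X_m$ which lie on cycles of length at most $\rho^+$. By (P3) there are at most $kN/\ell$ of them.

Finally, if $m=n$, choose $j\in(\rho^+,\rho^++\ell]$ such that at most $kN/\ell$ points have $d(x,y)=j$, and delete them. The points with $d(x,y)<j$ form a union of components inside $\Delta_R$. Set them aside.

We have deleted at most $4k^3N/\ell$ points. The set $Z'$ which remains to be treated satisfies (C1). If $m=n$, then $d(x,y)>\rho^+$ on $Z'$.

\smallskip\noindent\emph{Step 2: a graph immersed in $X_m$.}
Among the points of $Z'$ over a given $y$, the condition $d(x,x')\le\rho$ is an equivalence relation. Choose a representative of each class. These are the vertices of a graph $H_0$. For each edge $e$ of $X_m$ from $y$ to $y'$, put an edge \emph{over $e$} between representatives $(x,y)$ and $(x',y')$ whenever $d(x,x')\le2\rho$. Adjacent points of $Z'$ have equal or adjacent representatives. By the choice of $\rho$,
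\begin{equation}\label{EqFold}
\text{distinct vertices over the same $y$ are more than $\rho^+/2\rho$ apart in $H_0$.}
\end{equation}
In particular $H_0\to X_m$ is locally injective. So $H_0$ has degree at most $2g$ and no cycles of length at most $\rho^+$.

Prune $H_0$ by repeatedly removing a vertex of degree at most one, or $\ell$ consecutive vertices of degree two. Let $H$ be the final graph. Only the second operation can lower the cycle rank. It does so by at most one, and it occurs at most $kN/\ell$ times.

If $H$ has at most $kN/\ell$ edges, then $H_0$ has cycle rank at most $2kN/\ell$. By Lemma \ref{LemCut}, deleting at most $3kN/\ell$ classes leaves components of $Z'$ with at most $k\ell$ points, and we are done. We therefore assume that $H$ has more than $kN/\ell$ edges, and construct a coincidence.

\smallskip\noindent\emph{Step 3: the set $D$.}
For each edge $f$ of $H$, with ends $(x,y)$ and $(x',y')$, fix a geodesic in $X_n$ from $x$ to $x'$. Say that $f$ \emph{uses} an edge $e$ of $X_m$ if $f$ lies over $e$, or if $m=n$ and $e$ lies on this geodesic. Each $f$ uses at most $2\rho+1$ edges, and $H$ has at most $gkN$ edges. So at most $N/2\ell$ edges of $X_m$ are used more than $b$ times. At least $N/\ell$ edges of $X_m$ lie under an edge of $H$. Hence at least $N/2\ell$ of these are used at most $b$ times; call them \emph{eligible}.

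Two eligible edges \emph{conflict} if they are used by edges of $H$ at distance at most $4s$ in $H$. Each conflicts with at most $q$ others. So we can greedily choose a set $D$ of $\lceil cN\rceil$ eligible edges, no two of which conflict. Call an edge of $H$ \emph{blocked} if it uses an edge of $D$. By construction,
\begin{equation}\label{EqBlock}
\text{a set of edges of $H$ of diameter at most $4s$ has at most $b$ blocked members.}
\end{equation}

For $e\in D$, choose an edge $f_e$ of $H$ over $e$. A blocked edge $f$ within distance $s$ of $f_e$ can use no edge of $D$ other than $e$. If $e$ were on the geodesic of $f$, then $m=n$ and an end $(x,y)$ of $f$ would satisfy $d(x,y)\le2\rho+s$, contrary to Step 1. So $f$ lies over $e$, and $f=f_e$ by \eqref{EqFold}. Thus $f_e$ is the only blocked edge within distance $s$ of itself, and its geodesic avoids $D$.

\smallskip\noindent\emph{Step 4: the set $W$.}
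Call a directed edge of $H$ \emph{free} if none of its nonbacktracking continuations of length $s$ contains a blocked edge. By Step 3, both orientations of each $f_e$ are free.

The graph $H$ has minimum degree at least two, and it branches at least once in any $\ell$ consecutive vertices. So a directed edge has at least $2^b>b$ continuations of length $s$. As $H$ has no short cycles, the trees formed by the next $s$ steps after these continuations are pairwise edge-disjoint. By \eqref{EqBlock}, one of these trees has no blocked edge. Hence each free edge has an unblocked continuation of length $s$ which ends in a free edge.

By iteration, each end of $f_e$ starts an unblocked nonbacktracking path with $K$ vertices. These vertices are distinct since $K<\rho^+$. Let $W$ be the set of vertices of all these paths. Then $(D,W)$ is an $(n,m)$-coincidence with parameters $(k,2\rho,c)$. There are only $\ell$ possible values of $\rho$, so for large $n$ this contradicts Lemma \ref{LemCoin}.
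\end{proof}

\subsection{Lipschitz self-maps}

The next lemma passes from half of the vertices to all of them.

\begin{lemma}\label{LemHalf}
For all $k,L,R\in\N$ there is $D$ such that the following holds for large $n$. Let $f\colon X_n\to X_n$ be $L$-Lipschitz and at most $k$-to-one. If $d(x,f(x))\le R$ for at least half of the vertices, then $d(x,f(x))\le D$ for all vertices.
\end{lemma}

\begin{proof}
We choose an even $D\ge R$, then $t$, and then $n$, each large enough. Suppose that $B=\{x\mid d(x,f(x))>D\}$ is nonempty. By \eqref{EqWalk} applied to $\chi_B$, there is $x\in B$ such that the lazy walk $x=x_0,x_1,\dots,x_t$ ends outside $B$ with probability at least $1/4$.

The ball $G$ of radius $(L+1)t+D$ about $x$ then contains $f(x)$. It has at most one cycle, so it contains at most two simple paths from $f(x)$ to $x$. On each of them choose a vertex at distance $D/2$ from $f(x)$. These vertices form a set $Q$, with $|Q|\le2$, which meets every path in $G$ from $f(x)$ to $x$.

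The set $Q'=Q\cup f^{-1}(B_L(Q))$ has at most $2+2k\beta_L$ points, all at distance at least $j=D/2L-1$ from $x$. By \eqref{EqWalk}, the probability that the walk visits $Q'$ or ends in $B_D(Q)$ is at most
\[(2+2k\beta_L)\Big(\frac{\lambda^j}{1-\lambda}+\frac t{N_n}\Big)+2\beta_D\Big(\lambda^t+\frac1{N_n}\Big)<\frac14.\]
So some walk avoids $Q'$ and ends outside $B\cup B_D(Q)$. Join the points
\[f(x_0),f(x_1),\dots,f(x_t),x_t,x_{t-1},\dots,x_0\]
consecutively by geodesics. The resulting path lies in $G$ and avoids $Q$, a contradiction.
\end{proof}

\section{Embeddings between uniform Roe algebras of random expanders}\label{SecRigid}

We now prove Theorem \ref{ThmRandom}. Let $A\subseteq\N$ be infinite and let $\Phi\colon\cstu(X_A)\to\cstu(X)$ be an embedding. We use the notation of \S\ref{SecSupport}. At this stage $p_x$ may have any rank, finite or infinite.

\begin{proposition}\label{PropDiag}
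For every $\eps>0$ there is $R$ such that, for all large $n\in A$ and every choice of $\xi$,
\[\frac1{N_n}\sum_{x\in X_n}\mu_x(X_n\cap B_R(x))\ge1-\eps.\]
\end{proposition}

\begin{proof}
Define a unit vector in $\ell_2(X_n\times X)$ by $\Xi(x,y)=N_n^{-1/2}\xi_x(y)$. Let $u_i\in\cstu(X_A)$ be the unitary which acts on each $X_n$ by its $i$th permutation. By \eqref{EqInt}, $\Xi$ is fixed by the contraction
\[T=\frac12+\frac1{4g}\sum_{i=1}^g\big(u_i\otimes\Phi(u_i)+u_i^*\otimes\Phi(u_i^*)\big)\]
on $\ell_2(X_n)\otimes\ell_2(X)$. Let $\gamma=(1-\lambda)/2$. If $\zeta$ has thin support and $\varphi(x)=\|\zeta(x,\cdot)\|$, then \eqref{EqWalk} gives
\begin{equation}\label{EqThin}
\langle T\zeta,\zeta\rangle\le\langle P_n\varphi,\varphi\rangle\le(1-\gamma)\|\zeta\|^2.
\end{equation}

Fix $\delta\in(0,1)$ and choose $r\in\N$ such that each $\Phi(u_i)$ is $(\delta,r)$-approximable. Call $(x,y)$ and $(x',y')$ \emph{linked} if $d(x,x')\le1$ and $d(y,y')\le r$. There is a self-adjoint $T'$ with $\|T-T'\|\le\delta$ whose matrix is supported on linked pairs.

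\begin{claim}\label{ClaimSplit}
There is $R$ such that, for all large $n\in A$ and all $\xi$, some set $E\subseteq X_n\times X$ with $\|\chi_E\Xi\|^2\le3\delta^2$ has the following property: every linked component of the complement of $E$ is thin or is contained in $\Delta_R$.
\end{claim}

\begin{proof}
Take $(Z_x)_x$ from Proposition \ref{PropOverlap} for $\delta$, say of multiplicity at most $k$. Discard the points where $\Xi$ vanishes and those with $y\notin Z_x$. They have $|\Xi|^2$-mass at most $\delta^2$. By Lemma \ref{LemBands}, after discarding a further mass $\delta^2$ we are left with mutually unlinked finite bands, on each of which $|\Xi|^2$ varies by a factor of at most $M$. Here $k$ and $M$ are independent of $n$ and $\xi$. It suffices to cut each band as required by deleting a proportion at most $\delta^2/M$ of its points.

Choose $m_0$ so that each $X_m$ with $m\ge m_0$ is connected and is at distance more than $r$ from its complement. The part of a band over $\bigsqcup_{m<m_0}X_m$ has bounded size, so it is thin for large $n$.

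Let $Z$ be the part of a band over some $X_m$ with $m\ge m_0$. Let $Z^+$ be its $(r+1)$-neighborhood in the product graph, and put $\beta=\beta_{r+1}^2$. Then $|Z^+|\le\beta|Z|$, and $Z^+$ has at most $k\beta$ points over each $y$. Apply Theorem \ref{ThmCut} to $Z^+$ with $\eta=\delta^2/(M\beta^2)$, and let $Q$ be the deleted set. Remove from $Z$ the points within distance $r+1$ of $Q$. There are at most $\delta^2|Z|/M$ of them. Any two remaining linked points are joined by a path in $Z^+\setminus Q$, which proves the claim.
\end{proof}

Let $S$ be the union of the thin components in Claim \ref{ClaimSplit}, and let $\zeta=\chi_S\Xi$. The operator $T'$ has no entries between different components. So \eqref{EqThin}, applied to each thin component, gives $\langle T'\zeta,\zeta\rangle\le(1-\gamma+\delta)\|\zeta\|^2$. Therefore
\[\|\zeta\|^2=\langle T\Xi,\zeta\rangle\le\langle T'\zeta,\zeta\rangle+|\langle T'\chi_E\Xi,\zeta\rangle|+\delta\le(1-\gamma)\|\zeta\|^2+6\delta.\]
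The mass of $\Xi$ outside $\Delta_R$ is thus at most $6\delta/\gamma+3\delta^2$, which is at most $\eps$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRandom}]
\eqref{R1}: Regard $\Phi$ as an embedding into $\cstu(X)$.

\begin{claim}
The projections $p_x$ have rank one.
\end{claim}

\begin{proof}
Two orthogonal choices $\xi,\xi'$ would give $2N_n$ orthonormal vectors $\xi_x,\xi'_x$, for $x\in X_n$. By Proposition \ref{PropDiag} with $\eps=0.1$, for large $n\in A$ their projections to $\ell_2(X_n)$ have total squared norm at least $1.8N_n$. This exceeds the dimension of $\ell_2(X_n)$, which is impossible.
\end{proof}

So Proposition \ref{PropBranch} applies. Let $Y_x$ and $M$ be as there, with each $Y_x$ an $(r,h)$-expander. We may assume that $h\le1$. Put $K=8\beta_r^2/h$.

\begin{claim}\label{ClaimSmall}
For large $n\in A$ and all $x\in X_n$, we have $Y_x\subseteq X_n$ and $|Y_x|\le K$.
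\end{claim}

\begin{proof}
We first show that, for each fixed $K'$ and all large $n$, an $(r,h)$-expander $S$ which meets $X_n$ and has at most $K'$ points lies in $X_n$ and has at most $K$ points. Assume that $|S|\ge4$, as smaller sets satisfy the size bound. Any two points of $S$ are joined within $S$ by steps of length at most $r$. So $B_r(S)$ lies in a ball of $X_n$ of bounded radius, and this ball has at most one cycle. Delete one vertex to destroy the cycle, and one more so that every remaining component contains at most half of $S$. Some union of components then contains between a quarter and a half of $S$. A pair at distance at most $r$ across this partition of $S$ lies within distance $r$ of a deleted vertex. Hence $h|S|/4\le2\beta_r^2$, as required.

Take $R$ from Proposition \ref{PropDiag} for $\eps=0.1$. At least half of the $x\in X_n$ satisfy $\mu_x(B_R(x))\ge0.8$. For these, $\mu_x(Y_x\cap B_R(x))\ge1/2$, so $|Y_x|\le2M\beta_R$. By the previous paragraph, the claim holds for them.

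If the claim holds for $x$ and $x'$ is adjacent to $x$, then Definition \ref{DefMinor}\eqref{M3} gives $|Y_{x'}|\le\beta_{r'}K/c$ and $d(Y_x,Y_{x'})\le r'$. So the first paragraph shows that it holds for $x'$. Since $X_n$ is connected, it holds for all $x$.
\end{proof}

Choose $f(x)\in Y_x$ for every $x\in X_A$. By Claim \ref{ClaimSmall} and Proposition \ref{PropBranch},
\[\inf_x|\xi_x(f(x))|>0.\]
For large $n\in A$, the map $f$ sends $X_n$ into itself, and its Lipschitz constant and fiber sizes are bounded independently of $n$. Moreover $d(x,f(x))\le R+Kr$ for at least half of the $x\in X_n$. By Lemma \ref{LemHalf}, $f$ has bounded displacement on $X_A$.

Define $S\delta_x=\delta_{f(x)}/\overline{\xi_x(f(x))}$ for $x\in X_A$. This is a bounded operator of finite propagation, and $p_xS\delta_x=\xi_x$. For a finite $F\subseteq X_A$ and uniformly random $u\in\{\pm1\}^F$, we obtain
\[\E[\Phi(u)Su]=\sum_{x\in F}p_xSe_{xx}=V\chi_F.\]
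By Lemma \ref{LemEqui}, for each $\eps>0$ there is $r''$ such that all the operators $\Phi(u)Su$, for all $F$, are $(\eps,r'')$-approximable. The same is then true of the contractions $V\chi_F$ and of their strong limit $V$. Hence $V\in\cstu(X)$.

By \eqref{EqInt} and its adjoint, $VV^*$ commutes with the range of $\Phi$. So $\Psi(a)=(1-VV^*)\Phi(a)$ is a $*$-homomorphism, and $\Phi(a)=VaV^*+\Psi(a)$. Since $p_x$ is the projection onto $\mathbb C\xi_x$, the map $\Psi$ vanishes on the compact operators.

\eqref{R2}: Suppose that there is an embedding, and take $V$ from \eqref{R1}. Choose an operator $T\colon\ell_2(X_A)\to\ell_2(X_B)$ of finite propagation with $\|T-V\|<1/2$. It is bounded below by $1/2$. For some $n_0$, it respects the decomposition of $X$ into $\bigsqcup_{n<n_0}X_n$ and the individual $X_n$ with $n\ge n_0$. Comparing dimensions shows that every $n\ge n_0$ in $A$ belongs to $B$, and that
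\[\sum_{n\in A,\ n<n_0}|X_n|\le\sum_{n\in B,\ n<n_0}|X_n|.\]
This gives the stated condition. Conversely, that condition provides an injection $X_A\to X_B$ which moves only finitely many points, and such a map induces an embedding.

\eqref{R3}: If $A=B$, the operator $T$ is an injective map of each of these finite dimensional summands into itself. So it is invertible, with $\|T^{-1}\|\le2$. Hence the isometry $V$ is invertible, and so it is a unitary in $\cstu(X_A)$. Thus $\Psi=0$ and $\Phi(a)=VaV^*$.
\end{proof}

\end{document}
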